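\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Three point sources do not determine a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any three noncollinear points in the plane, we construct distinct strictly convex bodies whose characteristic functions have the same Radon transform on every line through any of these points. Given any two points, the same holds for rays in place of lines. Together with Vol\v ci\v c's uniqueness theorems, this settles Hammer's X-ray problem for point sources in general position: four sources are needed for lines, and three for rays.
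\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^2$ be a convex body and $\chi_K$ its characteristic function, so that $\partial K$ is the discontinuity curve of $\chi_K$. Write the Radon transform as
\[
R(l;f)=\int_l f\,dt ,
\]
where $l$ is a line and $t$ is arc length. The \emph{X-ray of $K$ at a point $p$} is the restriction of $R(l;\chi_K)$ to the lines through $p$. The \emph{directed X-ray} is defined in the same way with the rays issuing from $p$.

Ramm and Zaslavsky [RZ] recover the discontinuity surface of a function from the singularities of its Radon transform, and they name the inversion of incomplete data as an application. It is natural to ask how few data still determine that surface. For a homogeneous convex body this is Hammer's problem [H], published in 1963: how many X-ray pictures permit exact reconstruction? For point sources it leads to two questions.

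(P1) Do the X-rays at three noncollinear points determine every planar convex body?

(P2) Do the directed X-rays at two points determine every planar convex body?

The problem for parallel beams was solved by Gardner and McMullen [GM]. Falconer [F] and Gardner [G1] proved uniqueness for two point sources when the line joining them meets the interior of the body, under assumptions on their position relative to it. The strongest general results are due to Vol\v ci\v c [V] (see also [G2, \S5.3]):

(V) \emph{Planar convex bodies are determined by their X-rays at any four points no three of which are collinear, and by their directed X-rays at any three noncollinear points.}

As far as we know, (P1) and (P2) have remained open since then; see [G2, Chapter 5]. We show that both have a negative answer, wherever the points are placed. The results are stated in \S II and proved in \S III. Examples are in \S IV, and \S V comments on reconstruction.

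The proof has four steps. First, a projective map sends two sources to infinity, at the cost of a weight close to $1$ in the Radon transform. For the weight $1$ there are examples with dihedral symmetry. They are modelled on the regular polygons of [GM]; projective images of such polygons occur in the discrete problem [DGP]. Second, we write a system of functional equations for the components of the symmetric difference of two bodies, which are also the objects studied in [G1, V]. We invert its linearization up to a finite-dimensional error, by moving each error around until it has been stretched. The resulting inequality is of the type introduced in [LY]. Third, we choose the symmetric example so that the only remaining obstructions are identities, which the nonlinear system satisfies automatically. Fourth, a fixed point theorem gives an exact solution.

\section{Formulation of the results}

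\textbf{1.} The main result answers (P1) and (P2) at once.

\begin{theorem}
Let $p_0,p_1,p_2\in\R^2$ be noncollinear, and let $N,k\ge2$ be integers. There exist $N$ distinct strictly convex bodies, with piecewise $C^k$ boundaries, which have the same X-ray at each of $p_0,p_1,p_2$. They contain $p_0$ in their interiors and do not meet the line through $p_1$ and $p_2$. In particular, they have the same directed X-rays at $p_1$ and at $p_2$.
\end{theorem}

\textbf{2.} Thus both numbers in (V) are optimal.

\begin{corollary}
The least $n$ such that planar convex bodies are determined by their X-rays at any $n$ points, no three collinear, is $4$. For directed X-rays it is $3$.
\end{corollary}

The result (V) is used only for the upper bounds in the Corollary. We make no claim about three collinear sources.

\textbf{3.} Theorem 1 follows from a statement about weighted transforms. Let $u_1,u_2$ be the unit vectors with polar angles $0$ and $\pi/13$, and let $\Omega=\{z\in\R^2:|z|\le2\}$.

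\begin{theorem}
For $N,k\ge2$ there exist $s\in\mathbb N$ and $\delta>0$ with the following property. If $w\in C^\infty(\Omega)$ and $\|w-1\|_{C^s}<\delta$, then there are $N$ distinct strictly convex bodies $K\subset\Omega$, with piecewise $C^k$ boundaries and with the origin in their interiors, for which the values $R(l;w\chi_K)$ agree whenever $l$ passes through the origin or is parallel to $u_1$ or $u_2$.
\end{theorem}

\section{Proofs of Theorems 1 and 2}

\subsection*{(a) Theorem 2 implies Theorem 1}
Let $\ell$ be the linear form with $\ell(u_1)=\ell(u_2)=1$. For small $\eta>0$ put
\[
\Psi(z)=\frac{z}{1+\eta\ell(z)},\qquad w=(1+\eta\ell)^{-2}.
\]
The projective map $\Psi$ preserves strict convexity of subsets of $\Omega$. It preserves the lines through $0$, and takes the lines parallel to $u_i$ to the lines through $u_i/\eta$. On a line $z=z_0+tu$ we have
\[
\frac{d}{dt}\Psi(z)=w(z)\,\bigl[(1+\eta\ell(z_0))u-\eta\ell(u)z_0\bigr].
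\]
Hence the length of $\Psi(K\cap l)$ is $R(l;w\chi_K)$ times a constant depending only on $l$.

The images of the bodies of Theorem 2 therefore have equal X-rays at $0$, $u_1/\eta$ and $u_2/\eta$. They lie on one side of the line $\ell=1/\eta$, which joins the last two points. An affine map takes these three points to $p_0,p_1,p_2$ and preserves equality of lengths on each line. This gives Theorem 1.

\subsection*{(b) The equations}
Use polar coordinates $(r,\theta)$. Fix $I=[\theta_0,\theta_1]\subset(0,\pi/26)$ and put $\rho=(\theta-\theta_0)(\theta_1-\theta)$. For $j\in\mathbb Z/26\mathbb Z$ put
\[
\phi_j=\theta+(j-1)\pi/13,\qquad \sigma_j=r\sin\phi_j,\qquad T_j=\tan\phi_j .
\]
Each $\sigma_j$ is a linear function on the plane. Neither $\sin\phi_j$ nor $\cos\phi_j$ vanishes on $I$. There are thirteen different functions $T_j$. Seven are positive on $I$, six are negative, and their order is constant on $I$.

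Fix $\kappa<1$ close to $1$. In (c) we choose a smooth function $\mu$ on $I$ which is $C^2$-close to $\kappa$ and equals $\kappa$ near the endpoints. For small $\eps>0$ the \emph{standard base} is the quadruple
\[
r_1=1+\eps\rho,\quad r_2=1-\eps\rho,\qquad r_3=\mu+\eps\rho,\quad r_4=\mu-\eps\rho .
\]
A \emph{base} is obtained from it by adding one $C^2$-small function in $C_c^\infty(\theta_0,\theta_1)$ to $r_1,r_2$, and another to $r_3,r_4$. Thus always $r_1-r_2=r_3-r_4$.

Given a base and $C^2$-small functions $U=(U_{j,i})$ vanishing at $\theta_0,\theta_1$, consider the $104$ \emph{arcs} $r=r_i+U_{j,i}$, $\theta\in I$. Arcs $(j,1)$ and $(j,2)$ bound a \emph{lens} $A_j$. Arcs $(j,3)$ and $(j,4)$ bound a lens $\tilde A_j$. For an arc $a=(j,i)$ put $\sgn a=1$ if it is outer ($i=1,3$), and $\sgn a=-1$ if it is inner.

Let $S_i$ be the orthogonal reflection with $S_iu_i=-u_i$. Put $g_0=1$, $g_j=S_1g_{j-1}$ for odd $j$, and $g_j=S_2g_{j-1}$ for even $j$. Then $g_{2n}$ is the rotation by $2n\pi/13$, so $g_{26}=1$. The $52$ maps $\pm g_j$ form a dihedral group with fundamental sector $0<\theta<\pi/26$. Hence the lenses $g_jA_j$ and $-g_j\tilde A_j$ lie in disjoint sectors.

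Join the endpoints of neighbouring lenses by short circular arcs of radius $2$, bulging outwards. Choosing one arc of each lens now gives a closed curve around the origin. This curve is strictly convex if all arcs are sufficiently $C^2$-close to the unit circle, because its pieces have positive curvature and meet at convex corners.

Let $K$ be bounded by the outer arcs of $g_jA_j$ for even $j$, the outer arcs of $-g_j\tilde A_j$ for odd $j$, and the inner arcs of the other lenses. Let $L$ be given by the opposite choices. Almost everywhere,
\begin{equation}\label{diff}
\chi_K-\chi_L=\sum_j(-1)^j\bigl(\chi_{g_jA_j}-\chi_{-g_j\tilde A_j}\bigr).
\end{equation}

Put $f_j=(w\circ g_j)\chi_{A_j}$ and $\tilde f_j=(w\circ(-g_j))\chi_{\tilde A_j}$. Consider the $78$ equations
\begin{align*}
E_j:&\quad R(l;f_j-f_{j-1})=0&&\text{on the level lines $l$ of $\sigma_j$},\\
\tilde E_j:&\quad R(l;\tilde f_j-\tilde f_{j-1})=0&&\text{on the level lines $l$ of $\sigma_j$},\\
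D_j:&\quad R(l;f_j-\tilde f_j)=0&&\text{on the lines $l$ through $0$}.
\end{align*}
If $g_j=S_ig_{j-1}$ and $l$ is parallel to $u_i$, then $g_j^{-1}l=g_{j-1}^{-1}l$ is a level line of $\sigma_j$. So these equations make the terms of \eqref{diff} cancel in pairs when integrated with weight $w$ over any line in Theorem 2.

It suffices to solve them, for all $w$ close to $1$, with arcs as $C^2$-close to the unit circle as we please. Indeed, this gives two bodies. Applying it to $n$ disjoint intervals $I$, and choosing between $K$ and $L$ independently for each, gives $2^n$ bodies.

Label a line in $E_j$, $\tilde E_j$ or $D_j$ by the angle $\tau\in I$ at which it meets the curve $r=1$, $r=\mu$ or $r=1$, respectively. The left sides of the equations become functions on $I$ vanishing at the endpoints. Denote their collection by $F(U,w)$. Let $X$ and $Y$ be the subspaces of $H^s(I)^{104}$ and $H^s(I)^{78}$ consisting of functions vanishing at the endpoints, with norm $\|f\|^2=\|f\|_{L^2}^2+\|f^{(s)}\|_{L^2}^2$. The integer $s>k$ is chosen in (d).

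Each equation $q$ involves four arcs; we write $a\in q$ for them. Each arc occurs in three equations. For $a\in q$, let $\psi_{q,a}(\theta)$ be the label of the line through the point of $a$ with angle $\theta$. This is a diffeomorphism of $I$ fixing the endpoints.

The length of a chord is the difference of the coordinates $t$ of its ends. Near the unperturbed arc, $t$ is a smooth function of $\tau$ and $y=r-r_i(\theta)$. By transversality, $t(\tau,y)-t(\tau,0)=y\,b(\tau,y)$ with $b$ smooth and nonzero. On the perturbed arc $y=U_a\circ\psi_{q,a}^{-1}$. Since $F(0,1)=0$, we get
\begin{equation}\label{B}
F(U,1)=B_UU,\qquad (B_UV)_q=\sum_{a\in q}b_{q,a}\,V_a\circ\psi_{q,a}^{-1}.
\end{equation}
For $U$ in a small ball of $X$, the functions $b_{q,a}$, $1/b_{q,a}$, $\psi_{q,a}$, $\psi_{q,a}^{-1}$ are bounded in $H^s$ and depend continuously on $U$ in that norm. Replacing $t$ by a primitive of the weight along the lines gives, on the same ball,
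\begin{equation}\label{weight}
\|F(U,w)-F(U,1)\|\le C\|w-1\|_{C^s}.
\end{equation}

For the standard base and $U=0$ we have, in $C^1(I)$,
\begin{equation}\label{psi}
\psi_{q,a}=\mathrm{id}+\eps(\sgn a)\rho T_q+O(\eps^2).
\end{equation}
Here $T_q=T_j$ for $q=E_j$, $T_q=\tilde T_j:=(\mu\cot\phi_j+\mu')^{-1}$ for $q=\tilde E_j$, and $T_q=0$ for $q=D_j$. Note that $\tilde T_j$ is close to $T_j/\kappa$. In particular $|\tilde T_j|>|T_j|$.

\subsection*{(c) Assigning an arc to each equation}
Put $c_q=(\rho T_q)'$, and write $c_j,\tilde c_j$ when $q=E_j,\tilde E_j$. A \emph{selection} is an injective map $q\mapsto a(q)\in q$ from equations to arcs. It defines a directed graph on the equations: $q\to q'$ if $q'\ne q$ and $a(q)\in q'$. The \emph{gain} of this edge is $\sgn a(q)\,(c_{q'}-c_q)$. The gain of a path is the sum of the gains of its edges.

\begin{lemma}
The function $\mu$ can be chosen so that, for every $\theta\in I$, there is a selection all of whose directed cycles have positive gain at $\theta$.
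\end{lemma}

\begin{proof}
First let $\mu\equiv\kappa$, so that $\tilde c_j=c_j/\kappa$, and fix $\theta$. Then $c_j=\rho'T_j+\rho(1+T_j^2)$ is a nonconstant polynomial of degree at most two in $\tan\phi_j$. Remove from the circle $\R/\pi\mathbb Z$ the angles corresponding to its zeros and to its critical point, and the angle $\pi/2$. At least nine of the thirteen angles $\phi_j$ remain, in at most four intervals. Hence there are three consecutive indices on which $c_j$ has constant sign and is strictly monotone. For this proof, renumber cyclically so that they are $1,2,3$.

The eight arcs of $A_1,A_2,\tilde A_1,\tilde A_2$ occur only in the eight equations
\[
E_1,\ E_2,\ E_3,\ \tilde E_1,\ \tilde E_2,\ \tilde E_3,\ D_1,\ D_2,
\]
which we call the \emph{block}. We claim that exactly one bijection $q\mapsto a(q)\in q$ from the block to these arcs minimizes $\sum\sgn a(q)\,c_q$.

Each lens receives two equations $q,q'$. Its least contribution is $-|c_q-c_{q'}|$, attained in one way only, because the values involved are distinct. The equations $E_1,\tilde E_1,E_3,\tilde E_3$ must go to $A_1,\tilde A_1,A_2,\tilde A_2$, respectively. The remaining four can be distributed in two ways. One gives the sum
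\[
-\bigl(|c_1|+|\tilde c_1-\tilde c_2|+|\tilde c_3|+|c_3-c_2|\bigr),
\]
and the other gives the same expression with $c$ and $\tilde c$ exchanged. Up to sign, the difference of the two sums is
\[
(1-\kappa^{-1})\bigl(|c_1|-|c_1-c_2|-|c_3|+|c_3-c_2|\bigr).
\]
The last bracket equals $2(|c_1|-|c_2|)$ if $|c_j|$ increases, and $2(|c_2|-|c_3|)$ if it decreases. It is not zero, and the claim follows.

If $q_1\to q_2\to\dots\to q_1$ is a simple cycle for the minimizing bijection, give the arc $a(q_n)$ to $q_{n+1}$ for each $n$. This produces another bijection and changes the sum by the gain of the cycle. So all cycles in the block have positive gain. These inequalities are strict and $I$ is compact. Therefore such a block exists at every $\theta$ whenever $\mu$ is sufficiently $C^2$-close to $\kappa$.

The analytic functions $c_j$ have finitely many zeros in $I$, none at the endpoints. Choose $\mu$ with $\mu=\kappa$, $\mu'=0$, $\mu''\ne0$ at all these zeros. At a zero of $c_j$ we then have $\tilde c_j=-\rho\mu''\tilde T_j^2\ne0$.

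It remains to assign the equations outside the block. Give $D_3$ any arc of $A_3$. For $4\le j\le26$ proceed as follows. If $c_j\ne0$, give $E_j$ and $D_j$ the two arcs of $A_j$, the outer arc going to the equation with the smaller $c_q$, and give $\tilde E_j$ any arc of $\tilde A_j$. If $c_j=0$, exchange the roles of the two lenses.

The only simple cycle within the group $\{E_j,\tilde E_j,D_j\}$ has gain $2|c_j|$ or $2|\tilde c_j|$, respectively, and this is positive. All other edges from this group lead to the next group or, for $j=26$, to the block. No edge leaves the block, and none enters $D_3$. So there are no further simple cycles.
\end{proof}

\subsection*{(d) An approximate right inverse}

\begin{lemma}
There are points $\theta_0<x_0<x_1<x_2<\theta_1$ with the following property. For every small $\eps$ there exist $s>k$ and a $C^2$-neighbourhood $\mathcal N$ of the standard base such that, for each base in $\mathcal N$ and all $U$ in a small ball of $X$, there are linear operators $P_U:Y\to X$ and $M_U:Y\to Y$ with
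\begin{equation}\label{LY}
B_UP_U=1-M_U,\qquad \|P_U\|\le C,\qquad \|M_Uf\|\le\tfrac12\|f\|+C\|f\|_{C^{s-1}}.
\end{equation}
The ball and $C$ may depend on the base. If $\supp f\subset[\theta_0,x_1]$, then $\supp M_0f\subset[\theta_0,x_1]$ and $\supp P_0f\subset[\theta_0,x_2)$.
\end{lemma}

\begin{proof}
Given a selection, define $J:Y\to X$ by
\[
(Jf)_{a(q)}=(f_q/b_{q,a(q)})\circ\psi_{q,a(q)},
\]
the other components being zero. By \eqref{B}, the operator $Z=1-B_UJ$ is a sum over the edges $q\to q'$. The term of an edge puts into the component $q'$ a coefficient times $f_q\circ\Phi^{-1}$, where $\Phi=\psi_{q',a(q)}\circ\psi_{q,a(q)}^{-1}$. Hence $Z^n$ is a similar sum over the paths of length $n$. For the standard base and $U=0$, formula \eqref{psi} shows that the map of a path is
\begin{equation}\label{path}
\Phi=\mathrm{id}+\eps\rho\sum_{q\to q'}\sgn a(q)\,(T_{q'}-T_q)+O(\eps^2)\quad\text{in }C^1.
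\end{equation}
In particular $\Phi'=1+\eps\cdot(\text{gain})+O(\eps^2)$.

A path decomposes into simple cycles and a path of bounded length. By Lemma 1, each $\theta\in I$ therefore has a neighbourhood, a selection and an integer $n$ such that all paths of length $n$ have gain greater than $1$ on this neighbourhood. At $\theta_1$ the gain is $\rho'(\theta_1)<0$ times the sum in \eqref{path}. So we may assume that this sum is negative on the neighbourhood of $\theta_1$.

Take a finite smooth partition of unity $(\zeta_\nu)$ subordinate to these neighbourhoods, such that the function belonging to $\theta_1$ equals $1$ on some interval $[x_0,\theta_1]$.Choose any $x_0<x_1<x_2<\theta_1$. None of these choices depends on $\eps$. Put
\[
P_Uf=\sum_\nu J_\nu\bigl(1+Z_\nu+\dots+Z_\nu^{n_\nu-1}\bigr)(\zeta_\nu f),\qquad
M_Uf=\sum_\nu Z_\nu^{n_\nu}(\zeta_\nu f).
\]
Then $B_UP_U=1-M_U$, and $P_U$ is uniformly bounded.

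Let $\eps$ be small. The maps in the $\nu$th term of $M_0$ satisfy $\Phi'>1+\eps/2$ on $\supp\zeta_\nu$. All maps in $M_0$ and $P_0$ move points by $O(\eps)$, and the maps in $M_0$ belonging to $\theta_1$ move $[x_0,x_1]$ strictly to the left. This gives the assertion on supports. These properties persist for nearby bases and small $U$.

Each term of $M_Uf$ has the form $b\,(f_q\circ\Phi^{-1})$, with $b$ supported in $\Phi(\supp\zeta_\nu)$. Its $s$th derivative is
\[
b\,\bigl((\Phi^{-1})'\bigr)^s f_q^{(s)}\circ\Phi^{-1}+\sum_{n<s}b_n\,f_q^{(n)}\circ\Phi^{-1},
\]
where the $b_n$ are bounded in $L^2$. The leading terms have total $L^2$ norm at most $C_0(1+\eps/2)^{-s}\|f\|$. The constant $C_0$ involves only the number of terms and the suprema of $|b|$ and $\Phi'$. So it is independent of $s$ and of the base. Choose $s$ with $C_0(1+\eps/2)^{-s}\le1/2$.
\end{proof}

The embedding $H^s\subset C^{s-1}$ is compact. So \eqref{LY} shows that $1-tM_0$, $0\le t\le1$, has closed range and finite-dimensional kernel. The index is constant along a norm-continuous path of semi-Fredholm operators [Ka, IV.5], so $1-M_0$ is Fredholm. Hence $B_0X$ is closed and has finite codimension in $Y$. The same argument shows that $1-M_0$ is Fredholm on the invariant subspace
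\[
Y_1=\{f\in Y:\supp f\subset[\theta_0,x_1]\}.
\]

\subsection*{(e) The adjoint equation}
Put $s_{j,i}=r_i\sin\phi_j$. This is the value of $\sigma_j$ on the $i$th arc of the base, and it is a diffeomorphism of $I$ onto an interval not containing $0$. On test functions in $(\theta_0,\theta_1)$, a functional $\Lambda\in Y^*$ has the form
\[
\Lambda(f)=\sum_j\Bigl(\int\lambda_jf_{E_j}\,d\sigma_j-\int\tilde\lambda_jf_{\tilde E_j}\,d\sigma_j+\int k_jf_{D_j}\,d\theta\Bigr)
\]
with distributions $\lambda_j(\sigma_j)$, $\tilde\lambda_j(\sigma_j)$, $k_j(\theta)$. Here $d\sigma_j$ denotes Lebesgue measure. Put
\[
\gamma_{j,i}=r_i\,(\lambda_j\circ s_{j,i})\quad(i=1,2),\qquad
\gamma_{j,i}=r_i\,(\tilde\lambda_j\circ s_{j,i})\quad(i=3,4).
\]
The area element is $r\,dr\,d\theta=dt\,d\sigma_j$. So a variation $V$ of an arc changes the chord length, to first order, by $\pm r_iV/|s_{j,i}'|$. Therefore $\Lambda B_0=0$ implies
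\begin{equation}\label{adj}
\gamma_{j+1,i}-\gamma_{j,i}=k_j\qquad(i=1,2,3,4).
\end{equation}

Call $\Lambda$ \emph{trivial} if it is given on all of $Y$ by
\[
\lambda_j=\alpha+\frac{\beta_j}{\sigma_j},\qquad
\tilde\lambda_j=\tilde\alpha+\frac{\beta_j}{\sigma_j},\qquad
k_j=\frac{\beta_{j+1}}{\sin\phi_{j+1}}-\frac{\beta_j}{\sin\phi_j},
\]
with constants $\alpha,\tilde\alpha,\beta_j$. These functionals correspond to the invariant measures attached to pairs of sources in [G2, \S5.2]. By Fubini's theorem,
\[
\Lambda F(U,w)=\sum_j\int_{\R^2}\Bigl[f_j\Bigl(\lambda_j-\lambda_{j+1}+\frac{k_j}r\Bigr)-\tilde f_j\Bigl(\tilde\lambda_j-\tilde\lambda_{j+1}+\frac{k_j}r\Bigr)\Bigr]dz=0,
\]
since both round brackets vanish identically. Let $Y_0\subset Y$ be the common kernel of the trivial functionals. We have shown that
\begin{equation}\label{Y0}
F(U,w)\in Y_0\quad\text{for all $U$ and $w$.}
\end{equation}
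Differentiating at $U=0$, $w=1$ gives $B_0X\subset Y_0$.

Define the diffeomorphisms $h_j=s_{j,2}^{-1}\circ s_{j,1}$ and $\tilde h_j=s_{j,4}^{-1}\circ s_{j,3}$ of $I$. For the standard base,
\[
h_j=\mathrm{id}+2\eps\rho\,(T_j+O(\eps)),\qquad \tilde h_j=\mathrm{id}+2\eps\rho\,(\tilde T_j+O(\eps)).
\]
So for small $\eps$ the following holds on $(\theta_0,\theta_1)$.

\smallskip
(O) Both $h_j-\mathrm{id}$ and $\tilde h_j-\mathrm{id}$ have the sign of $T_j$. If $0>T_j>T_{j'}$, then $h_j$ is greater than each of $\tilde h_j,h_{j'},\tilde h_{j'}$. If $0<T_j<T_{j'}$, it is smaller than each of them.
\smallskip

Call a base \emph{admissible} if it lies in the open neighbourhood $\mathcal N$, satisfies (O), and equals the standard base on $[\theta_0,x_2]$. Admissibility persists under adding a small multiple of a function in $C_c^\infty(x_2,\theta_1)$ to $r_1,r_2$ or to $r_3,r_4$.

A \emph{solution on $(\theta_0,v)$} is a family of distributions $\gamma_{j,i}$ on this interval with two properties:

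\smallskip
(A) the differences $\gamma_{j,i}-\gamma_{j,i'}$ do not depend on $j$;

(B) the distributions $\Gamma_{j,i}=\gamma_{j,i}\sin\phi_j$ satisfy $\Gamma_{j,1}=\Gamma_{j,2}\circ h_j$ and $\Gamma_{j,3}=\Gamma_{j,4}\circ\tilde h_j$ wherever both sides are defined.
\smallskip

These conditions involve the base only over $(\theta_0,v)$. By \eqref{adj}, every $\Lambda$ with $\Lambda B_0=0$ gives a solution on $(\theta_0,\theta_1)$. Solutions given by trivial functionals are called trivial. Fix indices $d,e,e',e''$ with
\[
T_d>0>T_e>T_{e'}>T_{e''}.
\]

\begin{lemma}
Let the base be admissible. A solution on $(\theta_0,v)$ which vanishes near $\theta_0$ vanishes on $(\theta_0,h_e(v))$. A solution on $(\theta_0,\theta_1)$ which vanishes near either endpoint is zero.
\end{lemma}

\begin{proof}
Suppose the solution vanishes on $(\theta_0,y)$, where $\theta_0<y<h_e(v)$. We show that it vanishes near $y$.

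By (B) and (O), near $y$ we have $\gamma_{j,1}=\gamma_{j,3}=0$ if $T_j<0$, and $\gamma_{j,2}=\gamma_{j,4}=0$ if $T_j>0$.

Put $y^*=h_e^{-1}(y)<v$. The maps $\tilde h_e,h_{e'},\tilde h_{e'}$ send $y^*$ strictly to the left of $y$. Hence $\gamma_{e,3}=\gamma_{e',1}=\gamma_{e',3}=0$ near $y^*$. By (A), $\gamma_{e,1}=0$ near $y^*$. By (B), $\gamma_{e,2}=0$ near $y$.

Also $\gamma_{e,4}-\gamma_{e,2}=\gamma_{d,4}-\gamma_{d,2}=0$ near $y$. Thus all four $\gamma_{e,i}$ vanish there, and so do all the differences in (A). For each $j$ some $\gamma_{j,i}$ vanishes near $y$, so all of them do.

This proves the first assertion, and the second for $\theta_0$. For $\theta_1$, reverse the orientation of $I$ and exchange the roles of the positive and negative $T_j$.
\end{proof}

\subsection*{(f) Choice of the base}
By the \emph{initial part} of a solution we mean its restriction to $(\theta_0,x_0)$. The initial parts of trivial solutions are the same for all admissible bases; we call them trivial too.

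\begin{lemma}
Fix an admissible base, a point $v\in(x_2,\theta_1)$ and a solution on $(\theta_0,x_0)$. Suppose that it extends to a solution on $(\theta_0,\theta_1)$ for every admissible base which agrees with the given one on $[\theta_0,v]$. Then it is trivial.
\end{lemma}

\begin{proof}
The extensions are unique by Lemma 3.

\emph{Step 1.} Take any one of these bases and the corresponding extension. By (B), we can write $\Gamma_{j,i}=G_j\circ s_{j,i}$ for $i=1,2$, and $\Gamma_{j,i}=\tilde G_j\circ s_{j,i}$ for $i=3,4$.

Let $y\in(v,\theta_1)$. By (O), choose $y_-\in(v,y)$ so close to $y$ that
\begin{equation}\label{lag}
h_j(y)<h_e(y_-),\qquad \tilde h_j(y)<h_e(y_-)\qquad(j=e',e'').
\end{equation}
Add $t\zeta$ to $r_1$ and $r_2$, where $\zeta\in C_c^\infty(y_-,\theta_1)$ equals $1$ near $y$ and $t$ is small. The old and new extensions solve the same system on $(\theta_0,y_-)$. By Lemma 3 they agree on $(\theta_0,h_e(y_-))$. By \eqref{lag}, for $j=e',e''$ the distribution $G_j$ is therefore unchanged near $s_{j,1}(y)$, and $\tilde G_j$ is unchanged near $s_{j,3}(y)$.

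Condition (A) gives $\gamma_{e',1}-\gamma_{e'',1}=\gamma_{e',3}-\gamma_{e'',3}$. Near $y$ the right side is independent of $t$. Hence so is
\[
\frac{G_{e'}\bigl((r_1+t)\sin\phi_{e'}\bigr)}{\sin\phi_{e'}}-\frac{G_{e''}\bigl((r_1+t)\sin\phi_{e''}\bigr)}{\sin\phi_{e''}} .
\]
Differentiating in $t$, we get $G_{e'}'(\sigma_{e'})=G_{e''}'(\sigma_{e''})$ in a two-dimensional neighbourhood of the point $r=r_1(y)$, $\theta=y$. Since $\sigma_{e'}$ and $\sigma_{e''}$ are independent coordinates, both sides are constant there. As $y$ is arbitrary, there is a constant $\alpha$ such that $G_j'=\alpha$ on $s_{j,1}((v,\theta_1))$ for $j=e',e''$. This interval contains $s_{j,2}((v,\theta_1))$, because $h_j(v)<v$. Varying $r_3,r_4$ instead gives a constant $\tilde\alpha$ for $\tilde G_{e'}$ and $\tilde G_{e''}$.

Suppose that $\alpha=\tilde\alpha=0$. Then on $(v,\theta_1)$ we have $\gamma_{e',1}=\gamma_{e',2}$ and $\gamma_{e',3}=\gamma_{e',4}$. The difference $\gamma_{j,1}-\gamma_{j,3}$ is a constant multiple of both $1/\sin\phi_{e'}$ and $1/\sin\phi_{e''}$, so it is zero. Therefore, for every $j$,
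\begin{equation}\label{H}
\Gamma_{j,1}=\dots=\Gamma_{j,4}=:H_j,\qquad H_j=H_j\circ h_j=H_j\circ\tilde h_j
\end{equation}
within $(v,\theta_1)$.

\emph{Step 2.} Return to the given base. Subtracting a trivial solution preserves the hypothesis of the lemma. So we may assume that $\alpha=\tilde\alpha=0$ for this base.

Fix $j$. Make the same change $t\zeta$ of $r_1,r_2$, now with $y$ and $y_-$ close to $\theta_1$ and with $h_j(y)\notin\supp\zeta$. The new extension agrees with the old on $(v,h_e(y_-))$. Its constants $\alpha,\tilde\alpha$ from Step 1 are therefore zero, and it also satisfies \eqref{H}.

The map $\tilde h_j$ has not changed, and $(v,h_e(y_-))$ contains a closed fundamental interval for it. Hence $H_j$ has not changed either. So $H_j$ is invariant under the new map $h_j$, which near $y$ is
\[
\theta\mapsto s_{j,2}^{-1}\bigl((r_1(\theta)+t)\sin\phi_j(\theta)\bigr).
\]
Its derivative in $t$ is nonzero, so $H_j'=0$ near $h_j(y)$. This holds for all $y$ close to $\theta_1$.

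Thus each $H_j$ equals a constant $\beta_j$ near $\theta_1$. Subtract the trivial solution with these $\beta_j$ and apply Lemma 3.
\end{proof}

\begin{lemma}
For all small $\eps$ outside a countable set, there is an admissible base with $B_0X=Y_0$.
\end{lemma}

\begin{proof}
The range is closed and lies in $Y_0$. So we must arrange that every $\Lambda$ with $\Lambda B_0=0$ is trivial.

\emph{The interior.} Let $P_0,M_0$ be the operators of the standard base. On functions supported in $[\theta_0,x_2)$, the operator $B_0$ is the same for all admissible bases. By Lemma 2, its range therefore always contains $(1-M_0)Y_1$, which has finite codimension in $Y_1$. For small $\eps$, the restriction of $\Lambda$ to $Y_1$ determines the initial part of its solution. Hence these initial parts, for all admissible bases, lie in one finite-dimensional space $\mathcal S$.

Given an admissible base and $v\in(x_2,\theta_1)$, let $\mathcal S_v\subset\mathcal S$ be the subspace of elements that extend to solutions on $(\theta_0,v)$. Choose the base and $v$ so that $\dim\mathcal S_v$ is minimal.

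We claim that every element of $\mathcal S_v$ satisfies the hypothesis of Lemma 4. Take another admissible base which agrees with ours on $[\theta_0,v]$, and let $v'\in(v,\theta_1)$. Its space $\mathcal S_{v'}$ is contained in our $\mathcal S_v$, and so equals it by minimality. By Lemma 3, the extensions to $(\theta_0,v')$ and to any longer interval agree on $(\theta_0,h_e(v'))$. Letting $v'\to\theta_1$ gives an extension to $(\theta_0,\theta_1)$. This proves the claim.

By Lemma 4, $\mathcal S_v$ consists of trivial elements. Now let $\Lambda B_0=0$. After subtracting a trivial functional, Lemma 3 and \eqref{adj} show that $\Lambda$ vanishes on all test functions in $(\theta_0,\theta_1)$. It is then a linear combination of derivatives of orders $1,\dots,s-1$ at the endpoints.

\emph{The endpoints.} Let $n-1\ge1$ be the highest order which occurs at $\theta_0$; the other endpoint is treated in the same way. Put $\xi_j=\eps\rho'(\theta_0)T_j(\theta_0)$. At $\theta_0$,
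\[
s_{j,i}'=(1\pm\xi_j)\cos\phi_j\quad(i=1,2),\qquad
s_{j,i}'=\kappa(1\pm\xi_j/\kappa)\cos\phi_j\quad(i=3,4).
\]
Apply $\Lambda B_0$ to a variation of a single arc which equals $(\theta-\theta_0)^{n-1}$ near $\theta_0$ and vanishes near $\theta_1$. Only the top order terms of $\Lambda$ contribute. We obtain \eqref{adj} for the numbers
\[
\gamma_{j,i}=C_j(1\pm\xi_j)^{-n}\quad(i=1,2),\qquad
\gamma_{j,i}=\tilde C_j(1\pm\xi_j/\kappa)^{-n}\quad(i=3,4),
\]
where $C_j,\tilde C_j,k_j$ are nonzero multiples of the top coefficients of $\Lambda$.

Thus $\omega=\gamma_{j,2}-\gamma_{j,1}$ and $\tilde\omega=\gamma_{j,4}-\gamma_{j,3}$ are independent of $j$. So is
\[
\gamma_{j,1}+\gamma_{j,2}-\gamma_{j,3}-\gamma_{j,4}=\omega Q_n(\xi_j)-\tilde\omega Q_n(\xi_j/\kappa),
\]
where
\[
Q_n(\xi)=\frac{(1+\xi)^n+(1-\xi)^n}{(1+\xi)^n-(1-\xi)^n}=\frac1{n\xi}+\frac{n^2-1}{3n}\,\xi+O(\xi^3).
\]
Consider the determinant with rows $(1,Q_n(\xi_j),Q_n(\xi_j/\kappa))$, $j=1,2,3$. It is a rational function of $\eps$. Subtract $\kappa$ times the second column from the third. As $\eps\to0$, the determinant tends to
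\[
\frac{n^2-1}{3n^2}\,(\kappa^{-1}-\kappa)\det\bigl(1,T_j^{-1},T_j\bigr)_{j=1,2,3}\ne0 .
\]
Exclude the countably many $\eps$ for which it vanishes for some $n\ge2$ at either endpoint. Then $\omega=\tilde\omega=0$, and so $C_j=\tilde C_j=k_j=0$. This contradicts the choice of $n$. Hence $\Lambda=0$.
\end{proof}

\subsection*{(g) The nonlinear problem}
Fix $\eps$, $s$ and a base as in Lemmas 2 and 5. Let $\Pi$ be the orthogonal projection of $Y$ onto $Y_0$. We claim that there are $c>0$ and a closed ball $\mathcal B\subset X$ centred at $0$ such that
\begin{equation}\label{lower}
\|B_U^*f\|\ge c\|f\|\qquad(U\in\mathcal B,\ f\in Y_0).
\end{equation}

Otherwise there are $U_n\to0$ and unit vectors $y_n\in Y_0$ with $B_{U_n}^*y_n\to0$. Pass to a subsequence with a weak limit $y\in Y_0$. For smooth $V\in X$ we have $B_{U_n}V\to B_0V$ in $Y$. So $y$ is orthogonal to $B_0X=Y_0$, and $y=0$. By compactness of the embedding, $y_n\to0$ in $C^{s-1}$. Now \eqref{LY} gives
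\[
1=\langle B_{U_n}^*y_n,P_{U_n}y_n\rangle+\langle y_n,M_{U_n}y_n\rangle\le\tfrac12+o(1),
\]
a contradiction.

By \eqref{lower}, each $f\in Y_0$ equals $\Pi B_UV$ for some $V$ with $\|V\|\le\|f\|/c$. Shrink $\mathcal B$ so that the construction in (b) applies to all its elements. For $U\in\mathcal B$ put
\[
\Xi(U)=\bigl\{V\in\mathcal B:\ \Pi\bigl(B_UV+F(U,w)-F(U,1)\bigr)=0\bigr\}.
\]
This set is convex. By \eqref{weight}, it is nonempty for all $U\in\mathcal B$ once $\|w-1\|_{C^s}$ is small.

The ball $\mathcal B$ is compact in the $C^1$ topology, and $\Xi$ has closed graph in this topology. Indeed, if $U_n\to U$ and $V_n\to V$ in $C^1$ within $\mathcal B$, then the arguments of $\Pi$ converge uniformly and are bounded in $Y$. So they converge weakly in $Y$.

The Kakutani--Fan theorem [Fa] states that a map with closed graph, which assigns nonempty convex subsets of a compact convex set in a locally convex space to its points, has a fixed point. Hence $U\in\Xi(U)$ for some $U\in\mathcal B$. By \eqref{B}, this means $\Pi F(U,w)=0$. By \eqref{Y0}, $F(U,w)=0$.

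The arcs belong to $H^s\subset C^k$. They can be made as $C^2$-close to the unit circle as we please, by taking $1-\kappa$, $\mu-\kappa$, $\eps$, $\mathcal N$ and $\mathcal B$ small, in this order. By (b), this proves Theorem 2, and with it Theorem 1. \qed

\section{Examples}

1. Let $K$ be an equilateral triangle centred at the origin. Then $K$ and $-K$ have equal chords on every line through the origin, and on every line parallel to an altitude. This is the simplest symmetric example with one finite source and two sources at infinity. Bringing those two sources to a finite distance introduces the weight $w$ of \S III(a), which destroys the symmetry. We used thirteen directions instead of three in order to have the block of Lemma 1 at every point of $I$.

2. Two sources do not suffice in any $\R^n$, $n\ge3$, either. Take coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$ with $p_1,p_2$ on the $x$-axis. Let $K,L\subset\{y>0\}$ be planar bodies from Theorem 1, and put
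\[
K^*=\{(x,y,z):(x,y)\in K,\ |z|\le y\}.
\]
Define $L^*$ in the same way. These are distinct convex bodies. Along a ray from $p_i$ into $\{y>0\}$ the ratio $|z|/y$ is constant. So the ray either misses both bodies, or meets them in sets that project onto the intersections of $K$ and $L$ with one planar ray from $p_i$. Hence $K^*$ and $L^*$ have equal directed X-rays at $p_1$ and $p_2$.

\section{Numerical aspects}

The ambiguity in Theorem 1 occurs with exact data. So no algorithm can recover every convex discontinuity curve from two fan-beam views, or from the line integrals through three noncollinear points. A method that uses so few sources needs further information, such as the conditions on their position in [F, G1]. Our bodies are close to one another, and the proof does not say how far apart two bodies with the same data can be.

\end{document}
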